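\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\NO}{NO}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\FV}{FV}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{An elementary proof of the linear bound on nonorientability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of R.~Young's theorem that every mod-$\nu$ cycle in $\R^N$ is the reduction of an integral cycle of comparable mass. In place of quasiminimizing sets, uniform rectifiability and corona decompositions, we use inclusion--exclusion and an elementary structure theorem for polyhedral cocycles.
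\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Klein bottle in $\R^4$ is a cycle mod $2$, but not an integral cycle. We can repair this without changing it mod $2$. Cut it along a curve $\gamma$ so that what remains can be oriented, with boundary $2\gamma$, and subtract twice a surface bounded by $\gamma$. The repair costs area. A surface with crosscaps of many sizes needs many repairs, and one might expect their total cost to be far larger than the area of the surface.

R.~Young \cite{Young} showed that this never happens. In his terminology, a \emph{pseudo-orientation} of a mod-$\nu$ cycle $A$ is an integral cycle $R$ with $R\equiv A\pmod\nu$, and the \emph{nonorientability} $\NO(A)$ is the infimum of the masses of such cycles. Let $\bI^\nu_d(\R^N)$ be the group of integral $d$-currents modulo $\nu$.

\begin{thm}[\cite{Young}]\label{thm:main}
Given positive integers $\nu,d,N$, there is a constant $c$ such that every $A\in\bI^\nu_d(\R^N)$ with $\partial A=0$ satisfies
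\[\NO(A)\le c\mass A.\]
\end{thm}

The substance of this result lies in its cellular version.

\begin{thm}[\cite{Young}]\label{thm:cell}
Given positive integers $\nu,d,N$, there is a constant $c$ such that every cellular mod-$\nu$ $d$-cycle $A$ in the unit grid of $\R^N$ has a cellular pseudo-orientation $R$ with $\mass R\le c\mass A$.
\end{thm}

In this paper we give a new proof of both theorems. The proof of Theorem~\ref{thm:cell} is self-contained and uses only convex polytopes, intersection numbers and Lebesgue measure. Theorem~\ref{thm:main} follows from it by the classical deformation and compactness theorems.

Elementary arguments were known for hypersurfaces, by a proposition of White \cite{White4}, and for the related problem of lifting one-dimensional currents \cite{MS}. We know of no proof of the general case other than Young's.

\subsection{Applications}
L.~C.~Young \cite{LCYoung} found a curve $T\subset\R^4$ whose filling area satisfies $\FV(2T)<2\FV(T)$. The theorems limit this phenomenon. If $\partial U=\nu T$ and $R$ is a pseudo-orientation of $U\bmod\nu$, then $(U-R)/\nu$ is an integral filling of $T$, so $\FV(T)\le c'\FV(\nu T)$ with $c'$ independent of $T$. They also imply that flat chains and integral currents modulo $\nu$ are quotients of their integral counterparts by the multiples of $\nu$. We refer to \cite{Young} for these deductions. Our constant $c$ comes from a compactness argument, and we obtain no information about its growth in $\nu$.

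\subsection{Techniques}
Young first splits $A$ into cycles with uniformly rectifiable supports, by strengthening a theorem of David and Semmes on quasiminimizing sets \cite{DSQuasi}. He then compares each piece with Lipschitz graphs by means of a corona decomposition \cite{DSAnalysis}.

We leave $A$ in one piece and study its intersection numbers with polytopes of the complementary dimension $k=N-d$. These numbers form a cocycle. The cocycle of a generic $d$-plane is \emph{thin}: it is never nonzero on two nonoverlapping polytopes in the same $k$-plane. The proof rests on three facts.
\begin{enumerate}
\item Failures of thinness are rare. For a fixed pair of polytopes, their total weight over all locations and scales is bounded by a multiple of $\mass A$. This is a telescoping sum.
\item A thin cocycle can be oriented, and its orientation is unique up to sign. By compactness, finitely many pairs suffice to test this locally.
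\item The local signs can be handed down from each scale to the next. Existing conflicts are confined to the walls of a randomly placed grid, so their weight decays geometrically.
\end{enumerate}

Several ideas are borrowed. The summation over scales in Section~\ref{sec:reduction} is a cochain form of the argument by which Guth and Young obtained the bound $\mass A\log\mass A$; see \cite[\S4]{Young} and \cite[\S8]{Guth}. The plan of paying only for a sparse family of bad cubes comes from \cite{DSAnalysis} and \cite{Young}. Facts (1) and (2) are inspired by the method of monotone sets of Cheeger, Kleiner and Naor \cite{CK,CKN}, which measures the nonflatness of a boundary by its repeated intersections with lines. That method was used to prove packing estimates for hypersurfaces in \cite{NY,FOR}, and thinness is an analogue of monotonicity in higher codimension. Averaging over translates of a grid is a standard device; see \cite{WhiteDeform}. None of the results of these papers is needed below.

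\subsection{Overview}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:currents} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:cell}. In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:cell} to a choice of signs at each scale. We study thin cocycles in Section~\ref{sec:thin} and choose the signs in Section~\ref{sec:signs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}
We assume that $\nu\ge2$ and $0<d<N$, since otherwise the only cycle is zero. Put
\[k=N-d,\qquad L=4N\cdot 50^N.\]
The notation $\lesssim$ hides a constant depending only on $\nu$ and $N$. Congruences are modulo $\nu$, and distances are measured in the maximum norm. For $x\in\Z_\nu$, $|x|$ is the least absolute value of an integer representing $x$.

For $j\in\Z$, let $\tau_j$ be the cubical grid with vertex set $L^j\Z^N$. Let $C^*(\tau_j)$ be its complex of finitely supported integer cochains, with norm $\|a\|=\sum_\sigma|a(\sigma)|$. Each cell of $\tau_{j+1}$ is a sum of cells of $\tau_j$, so a cochain $a\in C^*(\tau_j)$ has a restriction $\bar a\in C^*(\tau_{j+1})$.

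A \emph{$q$-polytope} is an oriented compact convex polytope of dimension $q$ in $\R^N$ with rational vertices. There are countably many of them. A \emph{$q$-cochain} on $\R^N$ with values in an abelian group $G$ is a function from $q$-polytopes to $G$ that changes sign with the orientation and is additive under dissection. It extends linearly to polyhedral chains, and it is a \emph{cocycle} if it vanishes on the boundary of every $(q+1)$-polytope. We say that a cochain $f$ \emph{hits} $\sigma$ if $f(\sigma)\neq0$.

\subsection{The intersection cocycle}\label{sec:intersection}
Call $y\in\R^N$ \emph{generic} if, for all $q$ and all $q$-polytopes $\sigma$, the translate $\sigma+y$ misses every cell of $\tau_0$ of dimension less than $N-q$. Almost every $y$ is generic. Given a generic $y$ and a cellular mod-$\nu$ $d$-cycle $A$ in $\tau_0$, the intersection number
\[f(\sigma)=A\cdot(\sigma+y)\in\Z_\nu\]
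is defined for all $k$-polytopes $\sigma$. It is a cocycle, because $A\cdot\partial(\Delta+y)=\pm(\partial A)\cdot(\Delta+y)=0$ for each $(k+1)$-polytope $\Delta$. If $f$ hits $\sigma$, then $\sigma+y$ meets $\supp A$.

The grids $\tau_0$ and $\tau_0+y$ are dual: each $d$-cell of the first crosses exactly one $k$-cell of the second, and conversely. Intersection therefore identifies cellular $d$-chains with finitely supported $k$-cochains on $\tau_0$, over $\Z$ or $\Z_\nu$. Under this identification, cycles correspond to cocycles and mass corresponds to $\|\cdot\|$.

\subsection{A deformation lemma}
The following standard lemma is all that the cellular proof needs from the deformation theorem.

\begin{lemma}\label{lem:deform}
There are a cochain map $E\colon C^*(\tau_{j+1})\to C^*(\tau_j)$ and a homomorphism $H\colon C^*(\tau_j)\to C^{*-1}(\tau_j)$ such that
\[a=E\bar a+\delta Ha+H\delta a,\qquad \|Ha\|\lesssim\|a\|,\qquad \|Eb\|=L^d\|b\|\]
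for all $a\in C^*(\tau_j)$ and $b\in C^k(\tau_{j+1})$.
\end{lemma}

\begin{proof}
Rescale so that $j=0$. On the line, let $\phi$ be the chain map from the unit grid to the grid of side $L$ induced by $n\mapsto L\lfloor n/L\rfloor$, and let $\iota$ be subdivision. Let $D$ send each vertex $n$ to the path from $\phi(n)$ to $n$, and each edge to zero. Then $1-\iota\phi=\partial D+D\partial$.

On $\R^N$, let $E$ and $H$ be the transposes of $\phi^{\otimes N}$ and of the product homotopy $\sum_i(\iota\phi)^{\otimes(i-1)}\otimes D\otimes1^{\otimes(N-i)}$, taken with the usual signs. This gives the identity. The homotopy is $L\Z^N$-periodic, so $H$ is bounded. Finally, exactly $L^d$ unit $k$-cells map onto each $k$-cell of $\tau_1$, and the other unit $k$-cells map to zero.
\end{proof}

\section{Currents modulo $\nu$}\label{sec:currents}

As in \cite{Young}, rectifiable currents have finite mass but need not have compact support. Two currents are congruent if their difference has mod-$\nu$ flat norm $\cF^\nu$ equal to zero, and the mass of a current modulo $\nu$ is its mod-$\nu$ mass. We use two classical results.
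\begin{itemize}
\item (Deformation, \cite[4.2.26]{Federer}.) A compactly supported cycle $A\in\bI_d^\nu(\R^N)$ is the $\cF^\nu$-limit of mod-$\nu$ cycles $P_n$ that are cellular in rescaled copies of the unit grid, are supported in a common cube, and satisfy $\mass P_n\lesssim\mass A$.
\item (Compactness, \cite[4.2.17]{Federer}.) A sequence of integral cycles of mass at most $M$, supported in a fixed cube, has a subsequence that converges in the flat norm to an integral cycle of mass at most $M$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:cell}]
For a cube $K$, let $\pi_K$ be the nearest-point retraction onto $K$. Pushing forward by $\pi_K$ preserves cycles and congruences and does not increase mass.

Suppose first that $A$ has compact support. Take $P_n$ as above, supported in a cube $K$. By Theorem~\ref{thm:cell} and scaling, $P_n$ has a pseudo-orientation $R_n$ with $\mass R_n\lesssim\mass A$. Replacing $R_n$ by $(\pi_K)_\sharp R_n$, we may assume that it is supported in $K$. A subsequence converges to an integral cycle $R$ with $\mass R\lesssim\mass A$, and $\cF^\nu(R-A)\le\lim\cF^\nu(R_n-P_n)=0$.

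In general, the mass of $A-(\pi_K)_\sharp A$ is at most twice the mass of $A$ outside $K$. So there are compactly supported cycles $A_i$, with $A_0=0$, such that $\mass(A-A_i)\le2^{-i}\mass A$. By the first case, $A_{i+1}-A_i$ has a pseudo-orientation of mass $\lesssim2^{-i}\mass A$. The sum of these converges in mass to the required pseudo-orientation of $A$.
\end{proof}

\section{Reduction to a choice of signs}\label{sec:reduction}

From now on, $A$ is a cellular mod-$\nu$ $d$-cycle in $\tau_0$. Given a generic $y$, let $f$ be its intersection cocycle. A \emph{minimal lift} on $\tau_j$ is a cochain $a\in C^k(\tau_j)$ such that $a(\sigma)\equiv f(\sigma)$ and $|a(\sigma)|\le\nu/2$ for all $k$-cells $\sigma$. The only freedom in a minimal lift is its sign on the cells where $f=\nu/2$. We will choose lifts that are nearly closed and nearly consistent from one scale to the next.

\begin{prop}\label{prop:lifts}
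There are a generic $y$, an integer $J>0$, and minimal lifts $a_j$ on $\tau_j$ for $0\le j\le J$, such that $a_J=0$ and
\[\sum_{j=0}^{J-1}L^{jd}\bigl(\|\delta a_j\|+\|\bar a_j-a_{j+1}\|\bigr)\lesssim\mass A.\]
\end{prop}

We prove this in Section~\ref{sec:signs}. The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Define cocycles $R_j\in C^k(\tau_j)$ by $R_J=0$ and $R_j=ER_{j+1}+\delta Ha_j$. By Lemma~\ref{lem:deform},
\[R_j-a_j=E(R_{j+1}-a_{j+1})+E(a_{j+1}-\bar a_j)-H\delta a_j.\]
Both $a_{j+1}-\bar a_j$ and $\delta a_j$ are divisible by $\nu$, so $R_j\equiv a_j$ by downward induction. The same identity gives
\[\|R_0-a_0\|\lesssim\sum_{j=0}^{J-1}L^{jd}\bigl(\|\bar a_j-a_{j+1}\|+\|\delta a_j\|\bigr)\lesssim\mass A.\]
Since $\|a_0\|=\mass A$, the cycle dual to $R_0$ is a pseudo-orientation of $A$ with mass $\lesssim\mass A$.
\end{proof}

\section{Thin cocycles}\label{sec:thin}

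In this section, $f$ denotes an arbitrary cocycle, and its degree $k\ge0$ is allowed to vary.

\begin{defn}
Two $k$-polytopes form a \emph{split pair} if they lie in the same affine $k$-plane and have disjoint relative interiors. A $k$-cocycle is \emph{thin} if it never hits both members of a split pair. A \emph{sheet} is a thin integer cocycle whose values on polytopes lie in $\{0,1,-1\}$.
\end{defn}

For example, intersection with a generic oriented plane of codimension $k$ is a sheet. Our goal is the following.

\begin{prop}\label{prop:thin}
Let $f$ be a thin $k$-cocycle with values in an abelian group $G$, taking finitely many values on polytopes. Then $f=\theta s$ for some $\theta\in G$ and some sheet $s$.
\end{prop}

\subsection{Faces of polytopes}
If a thin cocycle hits $\sigma$, then it hits every $k$-polytope containing $\sigma$. Indeed, the larger polytope can be dissected into $\sigma$ and pieces that form split pairs with $\sigma$. We use this repeatedly.

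\begin{lemma}\label{lem:face}
If a thin $k$-cocycle hits a $k$-polytope $\sigma$ contained in a polytope $Q$, then it hits a $k$-face of $Q$.
\end{lemma}

\begin{proof}
We have just seen this when $\dim Q=k$. When $\dim Q>k$, it suffices by induction to find a hit polytope in the relative boundary $\partial Q$. Suppose that $\sigma\not\subset\partial Q$. In the affine span of $Q$, take a rational half-plane $W$ of dimension $k+1$ bounded by the plane of $\sigma$. One facet of $Q\cap W$ contains $\sigma$ and is therefore hit. By the cocycle condition another facet is hit, and it lies in $\partial Q$.
\end{proof}

\begin{lemma}\label{lem:two}
A thin $k$-cocycle hits at most two facets of any $(k+1)$-polytope $\Delta$.
\end{lemma}

\begin{proof}
We may assume that $k\ge1$, and we work in the affine span of $\Delta$. First we enclose $\Delta$ in a polytope for which the lemma holds. Choose rational affine coordinates $x_0,\dots,x_k$ in which $\Delta$ is so close to the origin that it lies in the interior of each of the parallelepipeds
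\[Q_n=\Bigl\{|x_1|,\dots,|x_k|\le1,\ \Bigl|x_0-2\sum_{i=1}^kn_ix_i\Bigr|\le1\Bigr\},\qquad n\in\{1,\dots,2k+1\}^k.\]
Let $1\le i\le k$. Changing $n_i$ alone moves the facet in $\{x_i=1\}$ to one that forms a split pair with it, and likewise for $\{x_i=-1\}$. For a uniformly random $n$, each of these $2k$ facets is thus hit with probability at most $1/(2k+1)$. Hence some $Q=Q_n$ has at most two hit facets.

Now suppose that three facets $F_1,F_2,F_3$ of $\Delta$ are hit. Let $W_i\supset\Delta$ be the closed half-space with $F_i$ on its boundary, and let $W_i'$ be the opposite closed half-space. Consider the $(k+1)$-polytope
\[U_1=Q\cap W_1'\cap W_2\cap W_3.\]
Its facet in $\partial W_1$ contains $F_1$, so it is hit. A facet in $\partial W_2$ or $\partial W_3$ forms a split pair with $F_2$ or $F_3$, so it is not hit. By the cocycle condition, $U_1$ has a hit facet in $\partial Q$. The same holds for the polytopes $U_2$ and $U_3$ obtained by permuting the indices.

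The $U_i$ have disjoint interiors, so these three hit polytopes in $\partial Q$ have disjoint relative interiors. By thinness they lie in three different facets of $Q$. All three of those facets are then hit, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:thin}}
We induct on $k$. A $0$-cocycle is constant, so let $k\ge1$. The idea is to sweep $f$ along a line, which turns a plane into a plane of one more dimension, and to recover $f$ as the boundary of half of the result.

Enumerate the $k$-polytopes as $\sigma_1,\sigma_2,\dots$. For each $n$ there is a $z_n\in\Q^N$ such that
\begin{equation}\label{eq:escape}
f(\sigma_i+z_n)=f(\sigma_i-z_n)=0\qquad\text{for all }i\le n.
\end{equation}
To see this, choose rational vectors $w_i$ parallel to $\sigma_i$ and longer than its diameter. Put $z=\sum_{i\le n}t_iw_i$, with the $t_i$ independent and uniform in $\{1,\dots,2n+1\}$. As $t_i$ alone varies, the translates $\sigma_i+z$ are disjoint and coplanar, so at most one is hit. The same is true of $\sigma_i-z$. Thus \eqref{eq:escape} fails with probability at most $2n/(2n+1)$.

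For a polytope $\rho$, let $[z,z']\times\rho$ be the oriented prism swept out by translating $\rho+z$ to $\rho+z'$. It is a polytope of one more dimension, or zero if it degenerates. After passing to a subsequence, we may assume that for every $(k-1)$-polytope $\rho$ the two sequences $f([\pm z_n,0]\times\rho)$ are eventually constant. Their limits define $(k-1)$-cochains $g_+$ and $g_-$. For a $k$-polytope $\sigma$ we have
\[\partial([z,0]\times\sigma)=\sigma-(\sigma+z)-[z,0]\times\partial\sigma,\]
so \eqref{eq:escape} gives $\delta g_+=\delta g_-=f$. Therefore
\[h=g_+-g_-\]
is a cocycle. For large $n$ we have $h(\rho)=f([z_n,-z_n]\times\rho)$. The prisms over a split pair are both zero or form a split pair, so $h$ is thin, and it takes finitely many values on polytopes. Similarly, the two halves of a nondegenerate prism form a split pair, so $g_+$ and $g_-$ never hit the same $\rho$. Hence
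\begin{equation}\label{eq:half}
g_+(\rho)\in\{0,h(\rho)\}.
\end{equation}

By induction, $h=\theta s'$ for a sheet $s'$. If $\theta=0$, then $g_+=0$ and $f=0$, so assume that $\theta\ne0$. Define
\[\tilde g(\rho)=\begin{cases}s'(\rho)&\text{if $g_+$ hits $\rho$,}\\0&\text{otherwise.}\end{cases}\]
By \eqref{eq:half}, $g_+=\theta\tilde g$. Moreover, $\tilde g$ is a cochain. Indeed, in any dissection of $\rho$ there is a piece $\rho_1$ such that $s'$, and hence also $g_+$ and $\tilde g$, vanish on all the other pieces. Then $s'$ and $g_+$ take the same values on $\rho$ as on $\rho_1$, and so does $\tilde g$.

Let $s=\delta\tilde g$. This is an integer cocycle with $\theta s=f$. If $\sigma$ is a $k$-polytope, then by Lemma~\ref{lem:two} and the cocycle condition, $s'$ either hits no facet of $\sigma$ or hits exactly two, with values $1$ and $-1$. Since $s(\sigma)$ is the sum of some of these values, it lies in $\{0,1,-1\}$. Finally, $s$ and $f=\theta s$ hit the same polytopes, so $s$ is thin. \qed

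\subsection{Finite tests}
We return to $k=N-d$. A \emph{model} is a $k$-cocycle $\theta s$, where $s$ is a sheet and $\theta$ is an integer with $|\theta|\le\nu/2$. A model and its reduction mod $\nu$ hit the same polytopes. The class of models is invariant under rational translations and dilations.

\begin{lemma}\label{lem:tests}
Let $X$ be a finite set of $k$-polytopes.
\begin{enumerate}
\item There is a finite list of split pairs such that every $\Z_\nu$-valued $k$-cocycle either hits both members of a pair on the list or is congruent on $X$ to a model.
\item There is a finite set $Y\supset X$ of $k$-polytopes such that two models congruent on $Y$ are either equal on $X$ or opposite on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a diagonal argument, any sequence of $\Z_\nu$-valued cocycles has a subsequence that is eventually constant on each polytope, and the limit is a cocycle. The same holds for models, and the limit is a model.

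If (1) fails, enumerate the split pairs and choose a counterexample $f_n$ for the list of the first $n$ pairs. A subsequential limit is thin, so by Proposition~\ref{prop:thin} it is the reduction of a model. But it agrees on $X$ with some $f_n$, a contradiction.

If (2) fails, we obtain in the same way two models $m,m'$ that are congruent everywhere but neither equal nor opposite. They hit the same polytopes, so $(m,m')$ is a nonzero thin cocycle with values in $\Z^2$. By Proposition~\ref{prop:thin}, $(m,m')=(\theta,\theta')s$ for a sheet $s$. Here $\theta\equiv\theta'$ and $|\theta|,|\theta'|\le\nu/2$, so $\theta'=\pm\theta$, a contradiction.
\end{proof}

\section{Choosing the signs}\label{sec:signs}

In this section we prove Proposition~\ref{prop:lifts}. Once again, $f$ is the intersection cocycle of $A$ for a generic $y$.

A vertex will always come with a specified grid. The \emph{block} of a vertex $v$ of $\tau_j$ is the cube
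\[B(v)=v+[-2L^j,2L^j]^N.\]
Apply Lemma~\ref{lem:tests}(2) to the set of $k$-cells of $\tau_{-1}$ in $[-2,2]^N$, and fix the resulting set $Y$. A model \emph{fits} at a vertex $v$ of $\tau_j$ if it is congruent to $f$ on $v+L^j\sigma$ for all $\sigma\in Y$. Such a model is congruent to $f$ on the $k$-cells of $\tau_{j-1}$ and of $\tau_j$ in $B(v)$. By the choice of $Y$,
\begin{equation}\label{eq:unique}
\text{two models that fit at $v$ agree on all these cells, up to one common sign.}
\end{equation}

\begin{defn}
A vertex $v$ of $\tau_j$ is \emph{good} if a single model fits at all the vertices of $\tau_j$ and all the vertices of $\tau_{j-1}$ that lie in $B(v)$. Otherwise it is \emph{bad}. Let $b_j$ be the number of bad vertices of $\tau_j$.
\end{defn}

\subsection{Bad vertices are rare}

\begin{lemma}\label{lem:packing}
There are a generic $y$ and an integer $J>0$ such that $f$ hits no $k$-cell of $\tau_J$ and
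\[\sum_{j=0}^JL^{jd}b_j\lesssim\mass A.\]
\end{lemma}

\begin{proof}
A vertex $v$ of $\tau_j$ is good exactly when the cocycle $\sigma\mapsto f(v+L^j\sigma)$ is congruent to a model on a certain finite set of polytopes. This set does not depend on $A$, $y$, $j$ or $v$. Apply Lemma~\ref{lem:tests}(1) to it. For each pair $(\sigma,\sigma')$ on the resulting list, let
\[D(r)=\{x\in\R^N\mid \supp A\text{ meets both }x+r\sigma\text{ and }x+r\sigma'\}.\]
If $v$ is bad, then $y+v\in D(L^j)$ for one of these pairs. We claim that for each pair,
\begin{equation}\label{eq:telescope}
\sum_{j\ge0}L^{-jk}|D(L^j)|\lesssim\mass A,
\end{equation}
where $|\cdot|$ is Lebesgue measure.

The polytopes $\sigma$ and $\sigma'$ are separated by a hyperplane of their common $k$-plane. So there is a $k$-dimensional parallelepiped $K$, with an edge vector $e$, such that $\sigma\subset K$ and $\sigma'\subset K+e$. Let
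\[U(r)=\{x\in\R^N\mid\supp A\text{ meets }x+rK\}.\]
Then $D(r)\subset U(r)\cap(U(r)-re)$. The parallelepiped $LrK$ is a union of $L^k$ translates of $rK$, two of which differ by $re$. Hence $U(Lr)$ is a union of $L^k$ translates of $U(r)$, two of which overlap in measure at least $|D(r)|$. Therefore $|U(Lr)|\le L^k|U(r)|-|D(r)|$, that is,
\[\frac{|D(r)|}{(Lr)^k}\le\frac{|U(r)|}{r^k}-\frac{|U(Lr)|}{(Lr)^k}.\]
Summing over $r=1,L,L^2,\dots$ bounds the left side of \eqref{eq:telescope} by $L^k|U(1)|$. Since $\supp A$ is a union of at most $\mass A$ unit cells, $|U(1)|\lesssim\mass A$. This proves the claim.

Now let $y$ be uniformly distributed in $[0,L^J]^N$. Take $J$ so large that, with probability at least $1/2$, $\supp A$ misses the $(N-1)$-skeleton of $\tau_J+y$. In that event $f$ hits no $k$-cell of $\tau_J$. For $j\le J$, the expected number of vertices $v$ of $\tau_j$ with $y+v\in D(L^j)$ is $L^{-jN}|D(L^j)|$. Since $d-N=-k$, \eqref{eq:telescope} shows that the expectation of $\sum_{j=0}^JL^{jd}b_j$ is $\lesssim\mass A$. By Markov's inequality, some generic $y$ has both required properties.
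\end{proof}

Fix $y$ and $J$ as in the lemma.

\subsection{Passing to the next scale}
Given a minimal lift $a_j$ on $\tau_j$, call a vertex $v$ of $\tau_j$ \emph{regular} if it is good and $a_j$ agrees, on the $k$-cells of $\tau_j$ in $B(v)$, with some model that fits at $v$. Let $n_j$ be the number of irregular vertices. Models are cocycles, so $\delta a_j$ vanishes on every $(k+1)$-cell that has a regular vertex. Since minimal lifts are bounded,
\begin{equation}\label{eq:coboundary}
\|\delta a_j\|\lesssim n_j.
\end{equation}

\begin{lemma}\label{lem:step}
Let $0\le j<J$. For every minimal lift $a_{j+1}$ on $\tau_{j+1}$, there is a minimal lift $a_j$ on $\tau_j$ such that $\|\bar a_j-a_{j+1}\|\lesssim n_{j+1}$ and
\[n_j\le\tfrac12L^dn_{j+1}+b_j+(4L+1)^Nb_{j+1}.\]
\end{lemma}

\begin{proof}
Rescale so that $\tau_j$ has side $1$. We call its cells \emph{fine} and those of $\tau_{j+1}$ \emph{coarse}.

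For each good coarse vertex $v$, choose a model $m_v$ as in the definition of good. If $v$ is regular, we arrange that $m_v=a_{j+1}$ on the coarse $k$-cells in $B(v)$. By \eqref{eq:unique}, this holds up to a common sign. If it does not hold exactly, then $m_v(\Sigma)\equiv-m_v(\Sigma)$ on some cell $\Sigma$ hit by $m_v$. In that case $m_v$ is $\nu/2$ times a sheet, so $-m_v\equiv m_v$ everywhere, and we replace $m_v$ by $-m_v$.

These models are compatible in the following sense.
\begin{quote}
$(*)$ If $v,v'$ are regular coarse vertices at distance at most $2L$, then $m_v=m_{v'}$ on every fine $k$-cell $\sigma\subset B(v)\cap B(v')$.
\end{quote}
Indeed, both models fit at $v$, so by \eqref{eq:unique} they agree on the fine and coarse $k$-cells in $B(v)$ up to a common sign. If $m_v(\sigma)=0$, we are done. Otherwise, let $Q$ be the smallest coarse cell containing $\sigma$; it lies in both blocks. By Lemma~\ref{lem:face}, $m_v$ hits a $k$-face of $Q$. On that face both models equal $a_{j+1}$, so the sign is positive.

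Next we define $a_j$. For a shift $u\in\{0,\dots,L-1\}^N$, to be chosen below, define the \emph{parent} of a fine vertex $w$ to be the coarse vertex
\[p(w)=L\lfloor(w+u)/L\rfloor,\]
rounding each coordinate down. The parent $p(\sigma)$ of a fine cell $\sigma$ is the parent of its least corner. Note that $w$ is within $L-1$ of $p(w)$, so $B(w)\subset B(p(w))$ and $\sigma\subset B(p(\sigma))$. Put
\[a_j(\sigma)=m_{p(\sigma)}(\sigma)\qquad\text{if $p(\sigma)$ is good.}\]
Otherwise, let $a_j(\sigma)$ be any representative of $f(\sigma)$ of least absolute value. This is a minimal lift.

Let $\Sigma$ be a coarse $k$-cell all of whose vertices are regular, and let $v$ be one of them. The parent of each fine $k$-cell in $\Sigma$ is a vertex of $\Sigma$. By $(*)$,
\[\bar a_j(\Sigma)=m_v(\Sigma)=a_{j+1}(\Sigma).\]
There are $\lesssim n_{j+1}$ other coarse $k$-cells, and $\bar a_j-a_{j+1}$ is bounded on them. This proves the first estimate, for every $u$.

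It remains to count the irregular fine vertices. At most $b_j+(4L+1)^Nb_{j+1}$ fine vertices are bad or lie in the block of a bad coarse vertex. Let $w$ be any other irregular fine vertex. The model $m_{p(w)}$ fits at $w$, so it differs from $a_j$ on some fine $k$-cell $\sigma\subset B(w)$. The vertex $p(\sigma)$ is within $L+1$ of $w$, so it is good, and thus
\[m_{p(\sigma)}(\sigma)\neq m_{p(w)}(\sigma).\]
It follows that $p(\sigma)\ne p(w)$. Also $f$ hits $\sigma$, since otherwise both sides would vanish. The two parents are within $L$ of each other, and their blocks contain $\sigma$, so by $(*)$ one of them is irregular. Hence $\sigma$ belongs to the set $\mathcal S$ of fine $k$-cells that are hit by $f$ and lie in the block of a good but irregular coarse vertex.

The set $\mathcal S$ does not depend on $u$. The fine $k$-cells in a coarse block $B(v)$ lie in $\binom Nk(4L+1)^d\le10^NL^d$ planes of dimension $k$. If $v$ is good, then $f$ hits at most one of these cells in each plane, because it hits the same ones as the thin cocycle $m_v$. So $\#\mathcal S\le10^NL^dn_{j+1}$.

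Each $\sigma\in\mathcal S$ lies in $B(w)$ for at most $5^N$ fine vertices $w$. For each such $w$, a uniformly random $u$ gives $p(\sigma)\neq p(w)$ with probability at most $2N/L$. So for some $u$, the number of pairs $(\sigma,w)$ with $\sigma\in\mathcal S$, $\sigma\subset B(w)$ and $p(\sigma)\ne p(w)$ is at most
\[\frac{2N}{L}\cdot5^N\cdot10^NL^dn_{j+1}=\tfrac12L^dn_{j+1}.\]
This proves the second estimate.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lifts}}
Since $f$ hits no $k$-cell of $\tau_J$, the cochain $a_J=0$ is a minimal lift. A model that fits at a vertex of $\tau_J$ vanishes on the $k$-cells of $\tau_J$ in its block. So every good vertex of $\tau_J$ is regular, and $n_J=b_J$.

Construct $a_{J-1},\dots,a_0$ in turn by Lemma~\ref{lem:step}. All the $n_j$ are finite. Multiplying the bound on $n_j$ by $L^{jd}$ and summing gives
\[\sum_{j=0}^JL^{jd}n_j\le\frac12\sum_{j=0}^JL^{jd}n_j+\bigl(1+(4L+1)^N\bigr)\sum_{j=0}^JL^{jd}b_j.\]
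By Lemma~\ref{lem:packing}, $\sum_{j=0}^JL^{jd}n_j\lesssim\mass A$. Finally, \eqref{eq:coboundary} and Lemma~\ref{lem:step} give
\[\sum_{j=0}^{J-1}L^{jd}\bigl(\|\delta a_j\|+\|\bar a_j-a_{j+1}\|\bigr)\lesssim\sum_{j=0}^{J-1}L^{jd}(n_j+n_{j+1})\lesssim\mass A.\]
This proves the proposition, and with it Theorems~\ref{thm:cell} and~\ref{thm:main}. \qed

\end{document}
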